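\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbf{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ind}{index}

\begin{document}

\title[Optimal bounds for partly quadratic systems]
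{Optimal bounds on the Betti numbers of semi-algebraic sets defined by
partly quadratic systems of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14P10, 14P25}
\keywords{Betti numbers, Quadratic inequalities, Semi-algebraic sets}

\begin{abstract}
Over a real closed field, consider $m$ polynomials of degree at most $2$ in
$Y_1,\ldots,Y_\ell$ and at most $d$ in $X_1,\ldots,X_k$, together with $s$
polynomials of degree at most $d$ in $X_1,\ldots,X_k$ alone. We determine the
largest possible sum of the Betti numbers of a set defined by such
polynomials, up to a factor $2^{O(k+\min(\ell,m))}$, for all values of the
five parameters and every field of coefficients. For formulas with weak
inequalities and no negations the answer is
\[
d^k\binom{s+m+\ell+k}{k}\binom{\ell+m-1}{m-1}.
\]
This improves bounds of Basu, Pasechnik and Roy and of Basu and Rizzie.
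We also find the answer for arbitrary Boolean formulas, where additional
factorials appear. For fixed $k$ and $m$ both maxima have exact order
$d^k(s+\ell)^k\ell^{m-1}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Let $\R$ be a real closed field and $\cP$ a finite family of polynomials over
$\R$. A set is called \emph{$\cP$-semi-algebraic} if it is a Boolean
combination of sets $\{P=0\}$, $\{P>0\}$, $\{P<0\}$ with $P\in\cP$. It is
called \emph{$\cP$-closed} if it can be built from the sets $\{P\geq0\}$,
$\{P\leq0\}$, $P\in\cP$, using unions and intersections only. For a field
$\K$, let $b(S,\K)$ be the sum of the dimensions of the homology groups
$\HH_i(S,\K)$. Over the real numbers these are the singular homology groups;
for other $\R$ see \cite[Chapter 6]{BPRbook}.

Extending the classical estimates of Ole\u{\i}nik, Petrovski\u{\i}, Thom and
Milnor, Basu \cite{B99} bounded the Betti numbers of a $\cP$-closed subset of
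$\R^k$ by $(O(sd))^k$, where $\cP$ consists of $s$ polynomials of degree at
most $d$. Gabrielov and Vorobjov \cite{GV} reduced arbitrary
$\cP$-semi-algebraic sets to closed ones, at the price of multiplying $s$ by
$O(k)$.

Exponential growth in the dimension disappears if there are few polynomials
and they are quadratic. Barvinok \cite{Bar97} proved the bound $\ell^{O(m)}$
for the solution set of $m$ quadratic inequalities in $\R^\ell$, and Basu and
Kettner \cite{BK} sharpened it. For the common zeros of a fixed number $m$ of
quadratic forms in projective space, Lerario \cite{Lerario} showed that the
right exponent of $\ell$ is $m-1$ (for $m\geq2$ and $\K=\Z/2\Z$).

The following setting, introduced by Basu, Pasechnik and Roy \cite{BPaR},
contains both situations.

\begin{notation}
\label{not:PQ}
Let $k,s\geq0$ and $\ell,m,d\geq1$ be integers. We consider
\begin{itemize}
\item a family $\cQ\subset\R[Y_1,\ldots,Y_\ell,X_1,\ldots,X_k]$ of at most $m$
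polynomials, of degree at most $2$ in $Y$ and at most $d$ in $X$;
\item a family $\cP\subset\R[X_1,\ldots,X_k]$ of at most $s$ polynomials, of
degree at most $d$.
\end{itemize}
\end{notation}

\begin{theorem}\cite{BPaR}
\label{the:BPaR}
Every $(\cP\cup\cQ)$-closed set $S\subset\R^{\ell+k}$ satisfies
\[
b(S,\Z/2\Z)\leq\ell^2(O(s+\ell+m)\ell d)^{k+2m}.
\]
\end{theorem}

The best improvement known to us is due to Basu and Rizzie
\cite[Theorem 19]{BR}. Using Smith theory they obtain, for the same sets and
coefficients and for $m,k<\ell$, a bound of the form
\begin{equation}
\label{eqn:BR}
(O(\ell))^{k+m+3}(O(sd))^k.
\end{equation}
Both results concern closed formulas. The reduction of \cite{GV} multiplies
the number of quadratic polynomials by $O(\ell+k)$, so it cannot simply be
combined with them to give a bound polynomial in $\ell$ for arbitrary formulas.

In this paper we find the true order of magnitude, for closed and for
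arbitrary formulas. From now on $\K$ is any field and $b(S)=b(S,\K)$. Unless we
say that some parameters are fixed, all constants, including those in
$O(\cdot)$, are absolute.

\subsection{Bounds on the Betti Numbers}
Put
\[
\mu=\min(\ell,m),\qquad N=k+\mu,\qquad t=s+m-\mu.
\]

\begin{theorem}
\label{the:closed}
Every $(\cP\cup\cQ)$-closed set $S\subset\R^{\ell+k}$ satisfies
\[
b(S)\leq2^{O(N)}\,d^k\binom{s+m+\ell+k}{k}\binom{\ell+m-1}{m-1}.
\]
\end{theorem}

\begin{theorem}
\label{the:arbitrary}
Every $(\cP\cup\cQ)$-semi-algebraic set $S\subset\R^{\ell+k}$ satisfies
\[
b(S)\leq2^{O(N)}\,d^k\,\mu!\binom{\ell+m-1}{m-1}
\sum_{i=0}^k i!\binom{t}{i}\binom{\ell+k-i}{\ell}.
\]
In particular, if $m\leq\ell$, then
$b(S)\leq2^{O(k+m)}d^k(s+\ell)^k\ell^{m-1}$.
\end{theorem}

For $1\leq k,m\leq\ell$ the bound of Theorem \ref{the:closed} reads
\[
\left(O\!\left(\frac{(s+\ell)d}{k}\right)\right)^{k}
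\left(O\!\left(\frac{\ell}{m}\right)\right)^{m-1}.
\]
Compared with \eqref{eqn:BR}, the product $s\ell$ has become the sum $s+\ell$,
the remaining exponent of $\ell$ has dropped to $m-1$, and there is a further
saving of $k^km^{m-1}$.

The same proof applies to sets defined over a quadratic map, for which
\cite{BPaR} gives the bound $\ell^2(O(s+\ell+m)\ell d)^{3m}$ in the closed case.

\begin{corollary}
\label{cor:map}
Let $Q:\R^\ell\to\R^m$ be a polynomial map of degree at most $2$, and let
$V\subset\R^m$ be $\cB$-closed, where $\cB$ consists of $s$ polynomials of
degree at most $d$. Then
\[
b(Q^{-1}(V))\leq2^{O(m)}\,d^m\binom{s+m}{m}\binom{\ell+m-1}{m-1}.
\]
If $V$ is only $\cB$-semi-algebraic, the bound holds with the extra factor
$\min(s,m)!$.
\end{corollary}

\subsection{Optimality of the Bounds}

\begin{theorem}
\label{the:lower}
There is a constant $c>0$ such that, for all $k,s\geq0$ and $\ell,m,d\geq1$,
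there exist $\cP,\cQ$ as in Notation \ref{not:PQ} and a $(\cP\cup\cQ)$-closed
set $S$ with
\[
b(S)\geq c^N d^k\binom{s+m+\ell+k}{k}\binom{\ell+m-1}{m-1}.
\]
There also exist $\cP,\cQ$ and a $(\cP\cup\cQ)$-semi-algebraic set $S$ with
\[
b(S)\geq c^N d^k\,\mu!\binom{\ell+m-1}{m-1}
\sum_{i=0}^k i!\binom{t}{i}\binom{\ell+k-i}{\ell}.
\]
\end{theorem}

Thus the factorials in Theorem \ref{the:arbitrary} are necessary. All that is
left undetermined is the factor exponential in $N$, which we do not try to
optimize. In particular, for fixed $k$ and $m$ the maximum of $b(S)$ is
\[
\Theta\bigl(d^k(s+\ell)^k\ell^{m-1}\bigr),
\]
uniformly in $s,\ell,d$, for closed and arbitrary formulas alike.

Section \ref{sec:upper} contains the proofs of Theorems \ref{the:closed} and
\ref{the:arbitrary} and of Corollary \ref{cor:map}. The examples needed for
Theorem \ref{the:lower} are constructed in Section \ref{sec:lower}.

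\section{Proof of Theorems \ref{the:closed} and \ref{the:arbitrary}}
\label{sec:upper}

We take two ideas from \cite{BPaR}. The values of the quadratic polynomials are
introduced as new variables, and, following Agrachev \cite{Agrachev}, a system
of $m$ quadrics is replaced by one quadric depending on a parameter
$\omega\in\Sphere^{m-1}$. Two further steps lead to the exact exponents. First,
instead of filtering the parameter space by the index of the quadric, we use a
Morse--Bott function that depends on the parameters only. Second, we make the
set compact by deforming the quadric. The usual intersection with a large ball
in $\R^\ell$ would add one more quadric and cost a factor $\ell$.

\subsection{Mathematical Preliminaries}

\subsubsection{Reduction to the Real Numbers}
Fix the five parameters and a Boolean formula, and let the coefficients of the
polynomials vary. By Hardt's triviality theorem, the space of coefficients has a
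finite semi-algebraic partition, defined over the real algebraic numbers, over
each part of which the family of sets is trivial. By the transfer principle the
trivializations extend to every real closed field (see
\cite[Chapters 2, 6 and 9]{BPRbook}). So the possible values of $b(S)$ do not
depend on $\R$, and in all proofs we take $\R=\Real$.

\subsubsection{Two Inequalities}

\begin{lemma}
\label{lem:sandwich}
For every semi-algebraic $S\subset\Real^n$ there are a compact set $C$ and an
open set $U\subset\Real^n$ with $C\subset S\subset U$, such that both inclusions
are homotopy equivalences. If the inclusion $C\to U$ factors through a space
$S'$, then $b(S)\leq b(S')$.
\end{lemma}

\begin{proof}
Triangulate $\Real^n\cup\{\infty\}$ so that $\infty$ is a vertex and $S$ is a
union of open simplices. Call a vertex of the barycentric subdivision good if
it lies in $S$. Let $C$ be the subcomplex spanned by the good vertices and $U$
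the union of their open stars. Shrinking the barycentric coordinates of the
other vertices to zero, and renormalizing, deforms $U$ onto $C$.

An open simplex of the subdivision corresponds to a chain of original
simplices, and it lies in $S$ exactly when the barycenter of the largest one is
good. Hence $C\subset S\subset U$ and the deformation preserves $S$. For the
last claim, note that the isomorphism $\HH_*(C)\to\HH_*(U)$ factors through
$\HH_*(S')$.
\end{proof}

For a locally closed semi-algebraic set $T$, let $b_c(T)$ be the total dimension
of its cohomology with compact supports. If $T'\subset T$ is closed, the long
exact sequence shows that each of $b_c(T)$, $b_c(T')$, $b_c(T\setminus T')$ is
at most the sum of the other two.

\begin{lemma}
\label{lem:additive}
Let $T$ be a compact semi-algebraic set, $\mathcal F$ a finite family of
polynomials, and $T_I$ the set of common zeros in $T$ of $I\subset\mathcal F$.
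If $E$ is compact and is the intersection of $T$ with an
$\mathcal F$-semi-algebraic set, then
\[
b(E)\leq\sum_{I\subset\mathcal F}2^{\#I}\,b(T_I).
\]
\end{lemma}

\begin{proof}
Let $T_I^\circ\subset T_I$ be the set where no other member of $\mathcal F$
vanishes. Then $E\cap T_I^\circ$ is open and closed in $T_I^\circ$. Filtering
$E$ by the closed subsets where at least $j$ members of $\mathcal F$ vanish
gives $b(E)=b_c(E)\leq\sum_Ib_c(T_I^\circ)$. Removing the zero sets of the
members of $\mathcal F\setminus I$ from $T_I$ one at a time gives
$b_c(T_I^\circ)\leq\sum_{J\supset I}b(T_J)$.
\end{proof}

\subsubsection{Critical Points}
We use three standard facts.

\begin{itemize}
\item[(a)] (Morse--Bott inequality \cite{Bott}.) Suppose that the critical set
of a smooth function on a compact manifold $H$ is a disjoint union of
non-degenerate critical manifolds $H_j$ with orientable negative normal bundles.
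Then $b(H)\leq\sum_jb(H_j)$.

\item[(b)] (Lagrange multipliers.) Let $0$ be a regular value of
$g=(g_1,\ldots,g_\nu)$. The critical points of a function $f$ on $g^{-1}(0)$
correspond bijectively to the critical points of $f+\sum_j\lambda_jg_j$, where
the $\lambda_j$ are additional variables. A critical point is non-degenerate if
and only if the corresponding one is.

\item[(c)] (Multi-homogeneous B\'ezout inequality \cite{MS}.) Consider a square
polynomial system whose unknowns are divided into blocks of sizes
$n_1,\ldots,n_r$, and whose $i$-th equation has degree at most $d_{ij}$ in the
$j$-th block. The number of its non-singular solutions is at most the
coefficient of $\xi_1^{n_1}\cdots\xi_r^{n_r}$ in $\prod_i\sum_jd_{ij}\xi_j$.
\end{itemize}

\begin{lemma}
\label{lem:morse}
Let $M$ be a compact smooth submanifold of a Euclidean space, and let $F(u,w)$
be a quadratic form in $w\in\Real^{\ell+1}$ depending smoothly on $u\in M$. For
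almost every pair consisting of a linear form $h(u)$ and a quadratic form
$q(w)$, the two functions
\[
f_\pm(u,w)=h(u)\pm\bigl(F(u,w)+q(w)\bigr)
\]
have only non-degenerate critical points on $M\times\Real^{\ell+1}$, and the
total number $\kappa$ of these points satisfies
\[
b(M\times\Sphere^\ell)\leq\kappa,\qquad
b\bigl(\{(u,w)\in M\times\Sphere^\ell\mid F(u,w)+q(w)=0\}\bigr)\leq2\kappa.
\]
\end{lemma}

\begin{proof}
Write $F_q=F+q$, and let $H$ be its zero set in $M\times\Sphere^\ell$. The
following hold for almost all $(h,q)$.
\begin{itemize}
\item[(i)] The function $h|_M$ is Morse, and the form $F_q(u,\cdot)$ is
non-degenerate at each of its finitely many critical points $u$.
\item[(ii)] Zero is a regular value of $F_q$ on $M\times\Sphere^\ell$.
\item[(iii)] The critical points of $f_\pm$ with $w\neq0$ are non-degenerate.
\end{itemize}
For (i), choose $h$ first and then $q$. Properties (ii) and (iii) follow from the
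parametric transversality theorem. Indeed, for $w\neq0$ the linear map
$q\mapsto q(w)$ is onto $\Real$, and $(h,q)\mapsto(h|_{T_uM},\pm d_wq)$ is onto
the cotangent space of $M\times\Real^{\ell+1}$ at $(u,w)$.

The critical points of $f_\pm$ with $w=0$ are those of $h|_M$. There the Hessian
is block diagonal, and it is non-degenerate by (i). Thus
$\kappa=2\kappa_0+\kappa_1$, where $\kappa_0$ counts the critical points of
$h|_M$ and $\kappa_1$ counts those in (iii). In particular,
$b(M\times\Sphere^\ell)=2b(M)\leq\kappa$.

By (ii), $H$ is a compact manifold. The critical points of $h|_H$ correspond to
those of $h+\lambda F_q$ on $M\times\Sphere^\ell\times\Real$. On the region
$\pm\lambda>0$, the diffeomorphism $(w,\lambda)\mapsto\sqrt{|\lambda|}\,w$
turns this function into $f_\pm$. So exactly $\kappa_1$ critical points of
$h|_H$ have $\lambda\neq0$, and they are non-degenerate by (b).

The critical points with $\lambda=0$ form the fibers $H_u$ of $H\to M$ over the
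critical points $u$ of $h|_M$. Since $F_q(u,\cdot)$ is non-degenerate, $H_u$ is
empty or a product of two spheres, and $H\to M$ is a trivial smooth bundle over a
neighborhood of $u$. Hence $H_u$ is a non-degenerate critical manifold with
trivial negative normal bundle, and $b(H_u)\leq4$. Now (a) gives
$b(H)\leq4\kappa_0+\kappa_1\leq2\kappa$.
\end{proof}

\subsection{Homogeneous Case}
We work with an extra block of variables $Z$, which will enter the quadratic
polynomials only through their constant terms. In this subsection and the next
we allow $\ell=0$.

\begin{notation}
\label{not:AB}
Let $Z=(Z_1,\ldots,Z_p)$, $e\geq1$ and $n=k+p+m$. Points of $\Real^{k+p}$ are
written $v=(x,z)$. Let $\cA\subset\Real[X]$ and $\cB\subset\Real[X,Z]$ be
families of at most $a$ and $a'$ polynomials respectively, of degree at most $d$
in $X$ and at most $e$ in $Z$. For $L\geq1$ put
\[
\Psi(L)=d^ke^p\sum_{\substack{0\leq i\leq k,\ j\geq0\\ i+j\leq k+p}}
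\binom{a}{i}\binom{a'}{j}L^{i+j}\binom{\ell+k-i+m-1}{\ell}.
\]
We write $w=(w_0,w')\in\Real\times\Real^\ell$ and
$\Sphere^\ell_+=\{w\in\Sphere^\ell\mid w_0\geq0\}$.
\end{notation}

\begin{definition}
Let $B=\{v\in\Real^{k+p}\mid|v|\leq R\}$ with $R>0$. A subset of $B$
\emph{has $L$ levels} if it is the intersection of $B$ with a
$\{A-\gamma\mid A\in\cA\cup\cB,\ \gamma\in\Gamma\}$-closed set, for some
$\Gamma\subset\Real$ with at most $L$ elements.
\end{definition}

\begin{proposition}
\label{pro:homogeneous}
Let $V'\subset B$ have $L$ levels. Let $F(\omega,v,w)$ be a quadratic form in $w$
whose coefficients are polynomials of degree at most $1$ in $\omega\in\Real^m$,
at most $d$ in $x$ and at most $e$ in $z$. Assume that $z$ occurs only in the
coefficient of $w_0^2$. Then the set
\[
E'=\{(\omega,v,w)\in\Sphere^{m-1}\times V'\times\Sphere^\ell_+\mid
F(\omega,v,w)\geq0\}
\]
satisfies $b(E')\leq2^{O(n)}\Psi(L)$.
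\end{proposition}

As in \cite{BK,BR}, we first pass to non-singular complete intersections. We then
apply (c) to a Lagrange system, a method used in \cite{ST} to count connected
components.

\begin{proof}
\emph{Step 1: perturbation.}
Describe $V'$ inside $B$ by unions and intersections of sets $\{P\geq0\}$ with
$P=\pm(A-\gamma)$. Replace each such $P$ by $P+\eta_P$ with $\eta_P>0$, and $F$
by $F+q$ with $q(w)$ positive definite. The resulting compact set $E''$ contains
$E'$. By compactness, it lies in any prescribed neighborhood of $E'$ as soon as
the $\eta_P$ and $q$ are small enough. For all such choices $b(E')\leq b(E'')$, by
Lemma \ref{lem:sandwich}.

Identify $B$ with the half $v_0\geq0$ of the sphere
$\Sigma=\{(v_0,v)\mid v_0^2+|v|^2=R^2\}$. Let $\cH$ consist of $v_0$ and the
polynomials $P+\eta_P$. For $I\subset\cH$, let $M_I$ be the set of common zeros of
$I$ in $\Sphere^{m-1}\times\Sigma\subset\Real^{n+1}$. By Sard's theorem, applied on
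$\Sigma$ and on its equator, we can choose the $\eta_P$ so that for every $I$ the
restrictions to $\Sigma$ of the members of $I$ have independent differentials at
their common zeros.

Suppose that $M_I\neq\emptyset$, and that $i$ members of $I$ come from $\cA$ and
$j$ from $\cB$. Independence forces $i\leq k$ and $i+j\leq\#I\leq k+p$. It also
forces these members to come from distinct elements of $\cA\cup\cB$. So for given
$i,j$ the number of such $I$ is at most
\begin{equation}
\label{eqn:numberofI}
2\binom ai\binom{a'}{j}(2L)^{i+j}.
\end{equation}

Choose $(h,q)$, with $q$ small and positive definite, so that the conclusion of
Lemma \ref{lem:morse} holds for every $M_I$, both for $F+q$ and, if $\ell\geq1$,
for its restriction to $w_0=0$.

\emph{Step 2: counting critical points.}
Fix $I$ as above. The manifold $M_I$ is cut out in $\Real^{n+1}$ by
$\nu=\#I+2\leq n+1$ equations $g_1,\ldots,g_\nu$ with independent gradients. By
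(b), the critical points of $f_\pm$ on $M_I\times\Real^{\ell+1}$ give distinct
non-singular solutions of the system $\nabla(f_\pm+\sum_r\lambda_rg_r)=0$.
Divide its unknowns into the five blocks
\[
x,\qquad z,\qquad\omega,\qquad w,\qquad(v_0,\lambda),
\]
of sizes $k,p,m,\ell+1,\nu+1$. The degrees of the equations in these blocks are at
most
\begin{itemize}
\item $(d,0,0,0,0)$ for the $i$ equations coming from $\cA$;
\item $(0,0,2,0,0)$ for the equation $|\omega|^2=1$;
\item $(d,0,1,1,0)$ for the derivatives with respect to $w_1,\ldots,w_\ell$;
\item $(2d,2e,2,2,2)$ for the other $\nu'=n+1+\nu-i\leq2n+2$ equations.
\end{itemize}
We apply (c) and rescale $\xi_1$ and $\xi_2$. Each of $f_+,f_-$ then has at most
$d^ke^p\theta$ critical points, where $\theta$ is the coefficient of
$\xi_1^k\xi_2^p\xi_3^m\xi_4^{\ell+1}\xi_5^{\nu+1}$ in
\[
\xi_1^i\cdot2\xi_3\cdot(\xi_1+\xi_3+\xi_4)^\ell\cdot
(2\xi_1+\cdots+2\xi_5)^{\nu'}.
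\]
A monomial of $(\xi_1+\xi_3+\xi_4)^\ell$ can contribute only if its total degree in
$\xi_1,\xi_3$ is at most $k-i+m-1$. Therefore
\[
\theta\leq2\cdot10^{\nu'}\sum_{r=0}^{k-i+m-1}2^r\binom{\ell}{r}
\leq2^{O(n)}\binom{\ell+k-i+m-1}{\ell}.
\]
The same count, with $\ell-1$ in place of $\ell$, applies on $w_0=0$. By Lemma
\ref{lem:morse}, each of the four subsets of $M_I\times\Sphere^\ell$ obtained by
imposing none, one or both of the equations $w_0=0$, $F+q=0$ has sum of Betti
numbers at most
\begin{equation}
\label{eqn:oneI}
2^{O(n)}d^ke^p\binom{\ell+k-i+m-1}{\ell}.
\end{equation}

\emph{Step 3: summation.}
Apply Lemma \ref{lem:additive} to
$E''\subset\Sphere^{m-1}\times\Sigma\times\Sphere^\ell$ and the family
$\cH\cup\{w_0,F+q\}$. Only subfamilies with at most $k+p+2$ members have common
zeros, so \eqref{eqn:numberofI} and \eqref{eqn:oneI} give the result.
\end{proof}

\subsection{General Case}
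We keep Notation \ref{not:AB}. All our upper bounds are special cases of the next
theorem.

\begin{theorem}
\label{the:general}
For $1\leq j\leq m$ let $G_j=Q_j(Y,X)+D_j(Z)$, where $Q_j$ has degree at most $2$
in $Y$ and at most $d$ in $X$, and $\deg D_j\leq e$. Let $V\subset\Real^{k+p}$ be
$(\cA\cup\cB)$-semi-algebraic, and put
\[
W=\{(v,y)\in V\times\Real^\ell\mid G_1(v,y)=\cdots=G_m(v,y)=0\}.
\]
Then $b(W)\leq2^{O(n)}\Psi(k+p+1)$. If $V$ is $(\cA\cup\cB)$-closed, then
$b(W)\leq2^{O(n)}\Psi(1)$.
\end{theorem}

Write $G=(G_1,\ldots,G_m)$ and $F(\omega,v,y)=\langle\omega,G(v,y)\rangle$, and let
\[
E=\{(\omega,v,y)\in\Sphere^{m-1}\times V\times\Real^\ell\mid F(\omega,v,y)\geq0\}.
\]
We need a version of Agrachev's argument that does not assume $V$ to be locally
closed.

\begin{proposition}
\label{pro:agrachev}
$b(W)\leq b(V)+b(E)$.
\end{proposition}

\begin{proof}
Let $\cX=V\times\Real^\ell$ and let $D\subset\Real^m$ be the closed unit ball. Take
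an open set $U\supset W$ as in Lemma \ref{lem:sandwich}, and a continuous function
$\delta\geq0$ which is positive exactly on $U$. The map
$\varphi=2G/(|G|+\delta)$ is continuous on $\cX$, vanishes on $W$, and has norm $2$
outside $U$. Hence
\[
\Delta=\{(\omega,u)\in D\times\cX\mid\omega+\varphi(u)=0\}
\]
is closed in $D\times\cX$ and contained in the open subset
$O=D\times(\cX\cap U)$. It does not meet $E$, because
$\omega=-\varphi(u)\neq0$ implies $\langle\omega,G(u)\rangle<0$. Consider
\begin{multline*}
\HH_*\bigl((D,\Sphere^{m-1})\times W\bigr)\to\HH_*(D\times\cX,E)
\to\HH_*\bigl(D\times\cX,(D\times\cX)\setminus\Delta\bigr)\\
\cong\HH_*(O,O\setminus\Delta)
\to\HH_*\bigl((\Real^m,\Real^m\setminus\{0\})\times U\bigr).
\end{multline*}
The first two arrows come from inclusions, the isomorphism is excision, and the
last arrow comes from $(\omega,u)\mapsto(\omega+\varphi(u),u)$. Since $\varphi$
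vanishes on $W$, the composite is induced by the inclusion, and so it is an
isomorphism by the K\"unneth formula. Thus
$b(W)\leq\dim\HH_*(D\times\cX,E)\leq b(V)+b(E)$.
\end{proof}

The set $V'$ in the next lemma is the one constructed by Gabrielov and Vorobjov
\cite{GV}, who compare its homotopy type with that of $V$. We need a different
property of it, which has a short proof.

\begin{lemma}
\label{lem:levels}
Let $C_0\subset V\subset O\subset\Real^{k+p}$, where $O$ is open and $C_0$ is a
compact subset of the ball $B$. Then there is a set $V'\subset B$ with $4(k+p+1)$
levels such that $C_0\subset V'\subset O$.
\end{lemma}

\begin{proof}
Put $\nu=k+p$. For $\sigma\in\{0,1,-1\}^{\cA\cup\cB}$ and $\delta,\eps>0$, let
$B_\sigma(\delta,\eps)\subset B$ be defined by $\sigma(A)A\geq\delta$ for all $A$ with
$\sigma(A)\neq0$, and $|A|\leq\eps$ for all $A$ with $\sigma(A)=0$. Call $\sigma$
admissible if all points with sign vector $\sigma$ lie in $V$; otherwise none of
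them does. As $\eps\to0$, the compact sets $B_\sigma(\delta,\eps)$ decrease to a set
of points with sign vector $\sigma$. So, for given $\delta$ and all small $\eps$,
\begin{equation}
\label{eqn:boxes}
B_\sigma(\delta,\eps)\subset O\ \text{ if $\sigma$ is admissible},\qquad
B_\sigma(\delta,\eps)\cap C_0=\emptyset\ \text{ if it is not}.
\end{equation}

Any $\nu+1$ polynomials in $\nu$ variables are algebraically dependent. Multiplying
finitely many relations, we get a non-zero $H_\nu\in\Real[T_0,\ldots,T_\nu]$ such
that $H_\nu(\pm A_0,\ldots,\pm A_\nu)=0$ for all signs and all
$A_0,\ldots,A_\nu\in\cA\cup\cB$, repetitions allowed. For $r=\nu,\ldots,0$, let
$H_{r-1}\in\Real[T_0,\ldots,T_{r-1}]$ be the coefficient of the lowest power of $T_r$
occurring in $H_r$. Then $H_{-1}$ is a non-zero constant.

We choose intervals $J_r=[\eps_r,\delta_r]\subset(0,\infty)$, for $r=0,\ldots,\nu$ in
turn, so that $H_r$ has no zero on $J_0\times\cdots\times J_r$. Since $H_{r-1}$ has
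no zero on the compact set $J_0\times\cdots\times J_{r-1}$, the polynomial $H_r$ has
none on $J_0\times\cdots\times J_{r-1}\times(0,\delta_r]$ if $\delta_r$ is small. We
then take $\eps_r<\delta_r$ such that \eqref{eqn:boxes} holds for
$(\delta_r,\eps_r)$.

Let $V'$ be the union of the sets $B_\sigma(\delta_r,\eps_r)$ over all $r$ and all
admissible $\sigma$. It has the $4(\nu+1)$ levels $\pm\eps_r,\pm\delta_r$ and lies in
$O$. Let $v\in C_0$. Some $J_r$ contains none of the numbers $|A(v)|$, since
otherwise $H_\nu$ would have a zero in $J_0\times\cdots\times J_\nu$. Then
$v\in B_\sigma(\delta_r,\eps_r)$ for some $\sigma$, and $\sigma$ is admissible by
\eqref{eqn:boxes}. Hence $v\in V'$.
\end{proof}

Let $F^h(\omega,v,w)=w_0^2F(\omega,v,w'/w_0)$. The deformation in the next
proposition relaxes the inequality $F\geq0$ inside a large ball and tightens it
outside.

\begin{proposition}
\label{pro:compact}
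There are $R,\eps>0$ and a subset $V'$ of $B=\{|v|\leq R\}$ with $8(k+p+1)$ levels,
such that
\[
E'=\{(\omega,v,w)\in\Sphere^{m-1}\times V'\times\Sphere^\ell_+\mid
F^h(\omega,v,w)+\eps(R^2w_0^2-|w'|^2)\geq0\}
\]
satisfies $b(E)\leq b(E')$. If $V$ is $(\cA\cup\cB)$-closed, one level suffices.
\end{proposition}

\begin{proof}
Take $C\subset E\subset U$ as in Lemma \ref{lem:sandwich}. Choose $R\geq1$ such that
$|v|,|y|\leq R$ on $C$, and let $C_0\subset V\cap B$ be the projection of $C$. For
$\rho>0$, let $O(\rho)$ be the set of $v\in\Real^{k+p}$ such that
\[
\omega\in\Sphere^{m-1},\quad|y|\leq\rho,\quad F(\omega,v,y)\geq0
\quad\Longrightarrow\quad(\omega,v,y)\in U.
\]
This set contains $V$. It is open, because its complement is the projection of a
closed set along a compact factor. We make four choices, in the following order.

(1) By Lemma \ref{lem:levels}, choose $V_1\subset B$ with $4(k+p+1)$ levels and
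$C_0\subset V_1\subset O(R)$.

(2) The function $F$ is negative on the compact set of all $(\omega,v,y)\notin U$
with $\omega\in\Sphere^{m-1}$, $v\in V_1$, $|y|\leq R$. Choose $\eps>0$ such that
$F+\eps R^2<0$ on this set.

(3) By uniform continuity, choose $\rho\geq2R$ such that
\[
\bigl|F^h(\omega,v,(|w'|/\rho,w'))-F^h(\omega,v,w)\bigr|\leq\eps/2
\]
for all $\omega\in\Sphere^{m-1}$, $v\in V_1$ and $w\in\Sphere^\ell_+$ with
$w_0\leq|w'|/\rho$.

(4) By Lemma \ref{lem:levels}, choose $V_2\subset B$ with $4(k+p+1)$ levels and
$C_0\subset V_2\subset O(\rho)$.

Put $V'=V_1\cap V_2$. If $V$ is $(\cA\cup\cB)$-closed, we take $V_1=V_2=V\cap B$
instead, and then $V'$ has one level.

The map $(\omega,v,y)\mapsto(\omega,v,(1,y)/|(1,y)|)$ sends $C$ into $E'$. On $E'$
consider the continuous map
\[
(\omega,v,w)\mapsto(\omega,v,y),\qquad y=\frac{w'}{\max(w_0,|w'|/\rho)}.
\]
The composite of the two is the identity on $C$. By Lemma \ref{lem:sandwich}, it
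remains to check that the second map takes values in $U$. Note that $|y|\leq\rho$
always.

If $|w'|\leq Rw_0$, then $y=w'/w_0$, $|y|\leq R$ and
$F(\omega,v,y)+\eps R^2\geq0$. So the point lies in $U$ by (2).

If $Rw_0<|w'|\leq\rho w_0$, then $y=w'/w_0$ and
$F(\omega,v,y)\geq\eps(|y|^2-R^2)>0$. So the point lies in $U$ because
$v\in O(\rho)$.

If $|w'|>\rho w_0$, then $w_0\leq1/(2R)$, and hence
$|w'|^2-R^2w_0^2=1-(1+R^2)w_0^2\geq1/2$. Thus $F^h(\omega,v,w)\geq\eps/2$, and (3)
gives $F(\omega,v,y)\geq0$. Again the point lies in $U$ because $v\in O(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:general}]
The quadratic form defining $E'$ in Proposition \ref{pro:compact} satisfies the
hypotheses of Proposition \ref{pro:homogeneous}, and $\Psi(8L)\leq8^n\Psi(L)$. So
the asserted bounds hold for $b(E)$. Taking $G=0$, in which case
$E=\Sphere^{m-1}\times V\times\Real^\ell$, we see that they hold for $b(V)$ too.
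Now apply Proposition \ref{pro:agrachev}.
\end{proof}

\subsection{Proof of the Main Bounds}
We return to Notation \ref{not:PQ}, and put
\[
\beta_i=d^k\binom{\ell+m-1}{\ell}\binom ti\binom{\ell+k-i}{\ell},
\qquad0\leq i\leq k.
\]
Vandermonde's identity gives
$\binom{s+m+\ell+k}{k}=\sum_i\binom ti\binom{\ell+N}{k-i}$. It also gives
$\binom{\ell+r}{r}\leq\binom{\ell+N}{r}\leq2^N\binom{\ell+r}{r}$ for $0\leq r\leq k$.
Hence
\begin{equation}
\label{eqn:compare}
\sum_{i=0}^k\beta_i\leq d^k\binom{s+m+\ell+k}{k}\binom{\ell+m-1}{m-1}
\leq2^N\sum_{i=0}^k\beta_i.
\end{equation}

\begin{proof}[Proof of Theorems \ref{the:closed} and \ref{the:arbitrary}]
We apply Theorem \ref{the:general} with $p=\mu$, in such a way that $W$ is
homeomorphic to $S$, $n\leq2N$, and
\begin{equation}
\label{eqn:Psi}
\Psi(L)\leq4^\mu\sum_{i=0}^kL^{\mu+i}\beta_i.
\end{equation}

Suppose first that $m\leq\ell$, so that $t=s$. Write $\cQ=\{Q_1,\ldots,Q_m\}$,
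adding zero polynomials if necessary. Take $e=1$, $\cA=\cP$,
$\cB=\{Z_1,\ldots,Z_m\}$ and $G_j=Q_j-Z_j$. Define $V$ by the formula of $S$ with
each $Q_j$ replaced by $Z_j$. Since $\binom{\ell+r}{\ell}=\prod_{j=1}^\ell(1+r/j)$,
we have
\[
\binom{\ell+k-i+m-1}{\ell}\leq\binom{\ell+k-i}{\ell}\binom{\ell+m-1}{\ell}.
\]
Together with $\sum_j\binom mjL^j\leq2^mL^m$, this gives \eqref{eqn:Psi}.

Suppose now that $m>\ell$. Rename the variables $Y$ as $Z$, and take $e=2$,
$\cA=\cP$, $\cB=\cQ$ and $V=S$. Use Theorem \ref{the:general} with no quadratic
variables and with a single, identically zero, polynomial $G_1$. Then $n=N+1$ and
\[
\Psi(L)=d^k2^\ell\sum_{i\leq k,\ i+j\leq k+\ell}\binom si\binom mjL^{i+j}.
\]
The sum counts, with weight $L^{\#I}$, the subsets $I$ of a set of $s+m$ indices that
have at most $k+\ell$ elements, at most $k$ of them among the first $s$. For each
such $I$ there is an $\ell$-element subset $J$ of the last $m$ indices with
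$\#(I\setminus J)\leq k$. So the sum is at most
$\binom m\ell2^\ell\sum_{i\leq k}\binom tiL^{\ell+i}$. As
$\binom m\ell\leq\binom{\ell+m-1}{\ell}$, we again obtain \eqref{eqn:Psi}.

In both cases $V$ is $(\cA\cup\cB)$-closed if $S$ is $(\cP\cup\cQ)$-closed. So
\eqref{eqn:Psi} with $L=1$ and \eqref{eqn:compare} prove Theorem \ref{the:closed}.
For $L=N+1$, the inequality $L^r\leq3^Lr!$ gives
$b(S)\leq2^{O(N)}\mu!\sum_ii!\,\beta_i$, which is the first claim of Theorem
\ref{the:arbitrary}. The second follows because, for $m\leq\ell$,
\[
m!\binom{\ell+m-1}{m-1}\leq m(2\ell)^{m-1},\qquad
\sum_{i=0}^ki!\binom si\binom{\ell+k-i}{\ell}\leq(s+\ell+1)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:map}]
Apply Theorem \ref{the:general} with $k=0$, $p=m$, $e=d$, $\cA=\emptyset$ and
$G_j=Q_j-Z_j$. Then $W$ is homeomorphic to $Q^{-1}(V)$, and
\[
\Psi(L)\leq d^m\binom{s+m}{m}\binom{\ell+m-1}{m-1}L^{\min(s,m)}.
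\]
Finally, $(m+1)^{\min(s,m)}\leq3^{m+1}\min(s,m)!$.
\end{proof}

\section{Proof of Theorem \ref{the:lower}}
\label{sec:lower}

For each $i$ we construct a non-singular complete intersection whose Betti numbers
add up to about $\beta_i$. A suitable union of sign conditions around it then
supplies the factorials.

\subsection{Some Preliminaries}
Let $\chi_c$ be the Euler--Poincar\'e characteristic with compact supports. It is
additive, and it equals $(-1)^j$ on an open $j$-cell. One can integrate
integer-valued semi-algebraic functions against $\chi_c$, and Fubini's theorem holds
for this integral \cite{Viro}. The index of a quadratic form is its number of
negative eigenvalues.

For $\delta=1$, the family in the next lemma is a pencil of diagonal forms of the
kind studied by L\'opez de Medrano \cite{LdM}.

\begin{lemma}
\label{lem:oscillate}
For $\delta,r\geq1$ there is a form $q_\delta(T,Y)=\sum_{a=1}^rp_a(T)Y_a^2$, with
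$\deg p_a=\delta$, whose index is constant on each component of
$\Real\setminus\{1,\ldots,\delta r\}$, and such that
\[
\left|\int_J(-1)^{\ind q_\delta(T,\cdot)}\,d\chi_c(T)\right|\geq\delta r
\]
both for $J=\Real$ and for $J=(-\infty,\delta r]$.
\end{lemma}

\begin{proof}
Let $p_a=\pm\prod_{j=(a-1)\delta+1}^{a\delta}(T-j)$, with the sign chosen so that
$p_a'(j)$ has the sign of $(-1)^{j-1}$ at each root $j$. From left to right, the index
on the open intervals is then $\iota+1,\iota,\iota+1,\ldots$ for some $\iota$. At the
points $1,\ldots,\delta r$ it is $\iota$. After multiplication by $(-1)^\iota$, each of
these points contributes $1$ to the integral, and the intervals contribute
$1,-1,1,\ldots$ in turn.
\end{proof}

The combinatorial fact behind the next lemma is the classical relation between
rank-selected subposets of the Boolean lattice and permutations
\cite[Chapter 3]{Stanley}.

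\begin{lemma}
\label{lem:factorial}
Let $0$ be a regular value of a polynomial map
$f=(f_1,\ldots,f_\nu):\Real^n\to\Real^\nu$. Then some
$\{f_1,\ldots,f_\nu\}$-semi-algebraic set $S$ satisfies
\[
b(S)\geq2^{-\nu-1}\,\nu!\;b(f^{-1}(0)).
\]
\end{lemma}

\begin{proof}
For $J\subset[\nu]=\{1,\ldots,\nu\}$, let $T_J\subset[0,\infty)^\nu$ be the set of
points whose number of non-zero coordinates belongs to $J$. It is the product of
$(0,\infty)$ with a union of open faces of a simplex. By the proof of Lemma
\ref{lem:sandwich}, it is homotopy equivalent to the complex of chains of subsets of
$[\nu]$ with cardinalities in $J$. Let $\alpha(I)$ be the number of chains whose set
of cardinalities is exactly $I$, with $\alpha(\emptyset)=1$. The ordinary Euler
characteristic satisfies
\[
1-\chi(T_J)=\sum_{I\subset J}(-1)^{\#I}\alpha(I).
\]
By inclusion--exclusion, $\nu!=\alpha([\nu])$ is a signed sum of the $2^\nu$ numbers
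$1-\chi(T_J)$. So $|1-\chi(T)|\geq2^{-\nu}\nu!$ for some $T=T_J$. The cone
$\hat T=T\cup\{0\}$ is contractible, whence $\dim\HH_*(\hat T,T)\geq2^{-\nu}\nu!$.

Let $M=f^{-1}(0)$ and let $\pi$ be the projection of a tubular neighborhood onto $M$.
The map $(\pi,f)$ is a diffeomorphism from a neighborhood of $M$ onto
$\{(u,z)\in M\times\Real^\nu\mid|z|<\eps(u)\}$, for some positive continuous function
$\eps$. Rescaling $z$ radially identifies this set with $M\times\Real^\nu$ and
preserves the signs of the coordinates. By excision and the K\"unneth formula,
\[
\HH_*\bigl(f^{-1}(\hat T),f^{-1}(T)\bigr)\cong\HH_*(M)\otimes\HH_*(\hat T,T).
\]
By the exact sequence of the pair, we can take for $S$ one of the sets
$f^{-1}(\hat T)$, $f^{-1}(T)$.
\end{proof}

\subsection{Complete Intersections with Large Betti Numbers}

\begin{proposition}
\label{pro:examples}
Let $0\leq i\leq\min(k,t)$. There are $\cP,\cQ$ as in Notation \ref{not:PQ} and a map
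$f:\Real^{\ell+k}\to\Real^\nu$, with $\nu\in\{\mu+i-1,\mu+i\}$, such that each
component of $f$ is a product of members of $\cP\cup\cQ$, zero is a regular value of
$f$, and
\[
b(f^{-1}(0))\geq2^{-O(N)}\beta_i.
\]
\end{proposition}

\begin{proof}
Put $k'=k-i$. We will construct a map $\tilde g$ in the variables
$Y,X_{i+1},\ldots,X_k$, with $\mu-1$ or $\mu$ components that are products of members
of $\cQ$, such that zero is a regular value and
\begin{equation}
\label{eqn:target}
b(\tilde g^{-1}(0))\geq
2^{-O(N)}d^{k'}\binom{\ell+m-1}{\ell}\binom{\ell+k'}{\ell}.
\end{equation}
The construction will leave $t'\geq\max(i,t/2)$ of the $s+m$ available polynomials
unused.

This suffices. If $i=0$, take $f=\tilde g$. Otherwise, for $1\leq j\leq i$, let $f_j$
be a product of $\lfloor t'/i\rfloor$ polynomials of degree $d$ in $X_j$, with all
roots real and distinct. Such polynomials are allowed both in $\cP$ and in $\cQ$. The
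number of common zeros of $f_1,\ldots,f_i$ in $\Real^i$ is
\[
(d\lfloor t'/i\rfloor)^i\geq d^i\left(\frac{t}{4i}\right)^i\geq12^{-i}d^i\binom ti,
\]
so $f=(f_1,\ldots,f_i,\tilde g)$ is as required.

\medskip
\emph{Case 1: $\ell\geq k+m$.}
Here $\mu=m$, $t=s$ and $N\leq\ell$. Let $r=\lfloor\ell/N\rfloor$, and choose disjoint
blocks $Y^{(1)},\ldots,Y^{(m-1+k')}$ of $r$ variables each among $Y_1,\ldots,Y_\ell$.
With the forms of Lemma \ref{lem:oscillate}, write $q_1(T,Y)=TA(Y)+A'(Y)$, and put
\begin{align*}
g_j&=A(Y^{(j)})-\gamma_j\qquad(1\leq j<m),\\
g_m&=\sum_{j=1}^{m-1}A'(Y^{(j)})+\sum_{j=1}^{k'}q_d(X_{i+j},Y^{(m-1+j)})+\gamma_m.
\end{align*}
Here the $\gamma_j$ are positive, $r(\gamma_1+\cdots+\gamma_{m-1})<\gamma_m$, and by
Sard's theorem we may assume that zero is a regular value of both
$g=(g_1,\ldots,g_m)$ and $g'=(g_1,\ldots,g_{m-1})$. Only the $m$ members of $\cQ$ have
been used, so $t'=t$. In $\Real^{k'+\ell}$ let
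\[
M=g'^{-1}(0),\qquad M_0=g^{-1}(0),\qquad M_+=M\cap\{g_m\geq0\}.
\]
We compute $\chi_c(D)$ in two ways, where
\[
D=\Bigl\{(\omega,x,y)\in\Real^{m-1}\times\Real^{k'}\times\Real^\ell\Bigm|
g_m+\sum_{j<m}\omega_jg_j\geq0\Bigr\}.
\]
The fiber of $D$ over $(x,y)\notin M$ is a closed half-space, for which $\chi_c=0$.
Over $M_+$ the fiber is $\Real^{m-1}$, and over $M\setminus M_+$ it is empty. So
$\chi_c(D)=\pm\chi_c(M_+)$.

The fiber of $D$ over $(\omega,x)$ is $\{y\mid q_{\omega,x}(y)\geq\theta(\omega)\}$,
where
\[
q_{\omega,x}=\sum_{j<m}q_1(\omega_j,Y^{(j)})+\sum_{j\leq k'}q_d(x_{i+j},Y^{(m-1+j)}),
\qquad\theta(\omega)=\sum_{j<m}\gamma_j\omega_j-\gamma_m.
\]
The complement of this fiber is open in $\Real^\ell$. It is star-shaped if $\theta>0$.
If $\theta\leq0$, it is homotopy equivalent to a sphere of dimension
$\ind q_{\omega,x}-1$ (empty if the index is zero). For open semi-algebraic subsets of
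$\Real^\ell$, Poincar\'e duality gives $\chi_c=(-1)^\ell\chi$. So $\chi_c$ of the fiber
is $0$ if $\theta>0$, and $(-1)^{\ell+\ind q_{\omega,x}}$ if $\theta\leq0$. Therefore
\[
\chi_c(M_+)=\pm\int_{\{\theta\leq0\}}(-1)^{\ind q_{\omega,x}}\,d\chi_c(\omega,x).
\]

Partition $\Real^{m-1}\times\Real^{k'}$ into products of the points and open intervals
of Lemma \ref{lem:oscillate}. The integrand is constant on each of these cells. A cell
on which all $\omega_j\leq r$ lies in $\{\theta<0\}$. On any other cell the affine
function $\theta$ is unbounded above. The part of such a cell in $\{\theta\leq0\}$ is
then either empty or the disjoint union of two relatively open convex sets of
consecutive dimensions, so it has $\chi_c=0$. Thus we may integrate over
$(-\infty,r]^{m-1}\times\Real^{k'}$ instead. The index is additive over the blocks, so
the integral factors, and Lemma \ref{lem:oscillate} gives
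$|\chi_c(M_+)|\geq r^{m-1}(dr)^{k'}$.

The Mayer--Vietoris sequence with compact supports, for the closed cover of $M$ by
$\{g_m\geq0\}$ and $\{g_m\leq0\}$, gives $b_c(M_+)\leq b_c(M)+b_c(M_0)$. The manifolds
$M$ and $M_0$ are orientable, so $b_c=b$ for them. Hence
\begin{equation}
\label{eqn:MM0}
b(M)+b(M_0)\geq d^{k'}r^{k'+m-1}.
\end{equation}
Since $N\leq\ell\leq2rN$, for $0\leq j\leq N$ we have
\[
\binom{\ell+j}{\ell}\leq\frac{(2\ell)^j}{j!}\leq(4r)^j\frac{N^j}{j!}\leq12^Nr^j.
\]
Using this for $j=m-1$ and $j=k'$, we see that \eqref{eqn:target} holds for
$\tilde g=g$ or for $\tilde g=g'$.

\medskip
\emph{Case 2: $\ell<k+m$.}
Here $\ell\leq N$, so $\binom{\ell+k'}{\ell}\leq4^N$. Let $\kappa=\lceil m/(4N)\rceil$.
We will use $\kappa\mu$ members of $\cQ$, so that $t'=s+m-\kappa\mu$.

If $\kappa=1$, then $t'=t$ and $\binom{\ell+m-1}{\ell}\leq2^{5N}$. If $\kappa>1$, then
$m>4N$, $\mu=\ell$ and $\kappa\mu\leq m/2$. In that case
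$t'\geq s+m/2\geq\max(k,t/2)$, and
\[
\binom{\ell+m-1}{\ell}\leq\frac{(2m)^\ell}{\ell!}
\leq(8\kappa)^\ell\frac{N^\ell}{\ell!}\leq24^N\kappa^\mu.
\]
In both cases, \eqref{eqn:target} follows if $\tilde g^{-1}(0)$ has at least
$\kappa^\mu(d/3)^{k'}$ connected components.

Let $h(T)=\prod_{j=1}^{\lfloor d/2\rfloor}(T-j)$ if $d\geq2$, and $h=0$ if $d=1$. Put
\[
\tilde g_j=\prod_{a=1}^\kappa(Y_j-a)\quad(1\leq j<\mu),\qquad
\tilde g_\mu=\prod_{a=1}^\kappa\Bigl(Y_\mu^2+\sum_{j=i+1}^kh(X_j)^2-\eta_a\Bigr),
\]
where the $\eta_a$ are distinct small positive regular values of
$Y_\mu^2+\sum_jh(X_j)^2$. The components of $\tilde g$ involve disjoint sets of
variables, and zero is a regular value. The factors of $\tilde g_\mu$ have disjoint
zero sets. The zero set of the $a$-th factor has points above every common zero of the
$h(X_j)$, and $|h(X_j)|\leq\sqrt{\eta_a}$ holds on it. For small $\eta_a$ it therefore
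has at least $\max(1,\lfloor d/2\rfloor)^{k'}\geq(d/3)^{k'}$ components. This gives the
required number of components of $\tilde g^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:lower}]
Note that $\beta_i=0$ for $i>t$, and that $k+1\leq2^N$. Apply Proposition
\ref{pro:examples} with $i$ maximizing $\beta_i$. The set $f^{-1}(0)$ is
$(\cP\cup\cQ)$-closed, and by \eqref{eqn:compare} it proves the first claim.

Next apply Proposition \ref{pro:examples} with $i$ maximizing $i!\,\beta_i$, followed
by Lemma \ref{lem:factorial}. The signs of the members of $\cP\cup\cQ$ determine those
of the components of $f$, so the resulting set $S$ is $(\cP\cup\cQ)$-semi-algebraic.
Since $\nu\leq N$ and $\nu!\geq\mu!\,i!/N$, we get
$b(S)\geq2^{-O(N)}\mu!\,i!\,\beta_i$. This proves the second claim.
\end{proof}

\begin{remark}
The first bound of Corollary \ref{cor:map} is also optimal up to a factor $2^{O(m)}$
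when $s\geq m\geq2$ and $\ell\geq4m$. Take $k=0$ in Case 1 above, so that $r\geq4$. Then
$M$ is homotopy equivalent to a product of $m-1$ spheres, and \eqref{eqn:MM0} gives
$b(M_0)\geq r^{m-1}-2^{m-1}\geq r^{m-1}/2$. As the $\gamma_j$ vary, the sets $M_0$ run
through the fibers of one quadratic map $Q:\Real^\ell\to\Real^m$ over a set with
non-empty interior. It remains to take for $V$ a grid of $(d\lfloor s/m\rfloor)^m$
points in that set.
\end{remark}

\end{document}
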